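# Independent sequences and freeness at a finite level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Brochard's theorem on nested independent sequences to a structure theorem for all Koszul homology modules, for sequences of arbitrary lengths. We then show that his freeness criterion for balanced modules over a local map $A\to B$ needs no complete intersection hypothesis once the defining relations of $A$ have order at least $\operatorname{edim}B+1$. This threshold is sharp. We also answer Khare's question on complexes with derived actions whenever the relations of $A$ have order at least an explicit bound. None of the bounds depends on the ranks of the modules.

## 1. Introduction

Rings are commutative, and local rings are noetherian. A sequence $x_1,\dots,x_n$ is *$M$-independent* if $\sum x_iv_i=0$ with $v_i\in M$ forces every $v_i\in(x_1,\dots,x_n)M$. For a finite module over a local ring $(A,\mathfrak m_A,k_A)$, put $\beta_i(M)=\dim \operatorname{Tor}_i^A(M,k_A)$.

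### Previous results

**Independent sequences.** Let $x_1,\dots,x_n$ be $M$-independent, with $x_i=\sum_{j=1}^n w_{ij}u_j$. Put $I=(x)$ and $U=(u)$. Extending results of Lech, Hanes and Simon–Strooker, Brochard [B2, Theorem 1.1] proved that $u$ is $M$-independent and that
$$\det(w_{ij}):\ M/UM\longrightarrow (IM:_MU)/IM \tag{1}$$
is bijective. For $M=A$, related results on free summands of conormal modules are in [I1], [K] and [M].

**Freeness of modules.** Let $\varphi:A\to B$ be a local homomorphism, and put
$$e=\operatorname{edim}B,\qquad \delta=\operatorname{edim}A-\operatorname{edim}B.$$
A finite $B$-module of flat dimension at most $\delta$ over $A$ is $B$-free [BIK1]. This extends de Smit's conjecture, proved in [B1].

The method of Calegari and Geraghty [CG] produces modules that are only known to be *balanced*, meaning $\beta_1\le\beta_0$. Their patching argument reduces to the case of regular $A$. Brochard [B2, Theorem 1.4] avoids patching at the cost of an extra hypothesis: if $\varphi$ is finite and **$B/\mathfrak m_AB$ is a complete intersection**, then every finite $B$-module with $\beta_1\le\delta\beta_0$ is $B$-free.

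**Freeness for complexes.** Let $F=(0\to F_d\to\dots\to F_0\to0)$ be a complex of finite free $A$-modules with $H_0(F)\ne0$. A *derived action* of $B$ is an $A$-algebra map from $B$ to the ring of homotopy classes of endomorphisms of $F$. Khare asked whether a derived action, together with $d\le\delta$, forces $H_0(F)$ to be $B$-free. According to the survey [I2, §2], this is known in three cases:

- $A$ is regular [CG];
- $B/\mathfrak m_AB$ is a complete intersection [BIK2];
- $F$ is quasi-isomorphic to a complex of $B$-modules [BIK2].

### New results

**Theorem A.** *Let $A$ be any ring and $M$ any $A$-module. Let $x_1,\dots,x_n$ be $M$-independent, with $x_i=\sum_{j=1}^m w_{ij}u_j$, where $m$ is arbitrary. Put $I=(x)$ and $U=(u)$. Let $\bigwedge A^n$ act on the Koszul homology $H=H_*(u;M/IM)$ through the elements $z_i=\sum_jw_{ij}e_j$ of the Koszul algebra of $u$.*

1. *There is a graded submodule $T\subseteq H$ such that $\bigwedge A^n\otimes_AT\to H$ is an isomorphism. Moreover $T_0=M/UM$, and $T_p=0$ for $p>m-n$.*
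2. *If every $n\times n$ minor of $(w_{ij})$ multiplies $v\in M$ into $IM$, then $v\in UM$. In particular, $M=UM$ if $m<n$.*
3. *The map $H_p(u;M/I^2M)\to H_p(u;M/IM)$ is zero for $p>m-n$.*
4. *If $m=n$ and $I\subseteq U^r$ with $r\ge1$, then $(M/UM)[X_1,\dots,X_n]\to\operatorname{gr}_UM$ is bijective in degrees $<2r$. This range is optimal.*

For $m=n$, part 1 gives $H_p(u;M/IM)\cong\bigwedge^pA^n\otimes M/UM$ for every $p$. Brochard's bijection (1) is the case $p=n$, and the independence of $u$ is the case $r=1$ of part 4.

The other results use two invariants. Write $\widehat A=R/\mathfrak a$ with $R$ regular local and $\mathfrak a\subseteq\mathfrak m_R^2$, and put
$$\operatorname{ord}A=\sup\{N:\mathfrak a\subseteq\mathfrak m_R^N\}\in\{2,3,\dots,\infty\}.$$
This is the first degree in which $\operatorname{gr}_{\mathfrak m_A}A$ differs from a polynomial ring. Also put
$$s=s(\varphi)=\begin{cases}1&\text{if }\mathfrak m_AB\text{ can be generated by }e\text{ elements},\\ e&\text{otherwise.}\end{cases}$$
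Then $1\le s\le\max(1,e)$, and $s=1$ if $B/\mathfrak m_AB$ is a complete intersection.

**Theorem B.** *Suppose $\delta\ge1$ and $\operatorname{ord}A\ge s+1$. Let $M\neq0$ be a $B$-module that is finite over $A$. Then*
$$\beta_1(M)\ge\beta_0(M)+\delta-1,$$
*and if equality holds, $M$ is free over $B$. In particular, if $M$ is balanced, it is free over $B$.*

For every $e\ge2$, the last assertion fails for some $A$ with $\operatorname{ord}A=e$ (Example 6.1). So $e+1$ is the exact threshold.

**Theorem C.** *Let $F$ be as above, with $d\le\delta$. Assume one of the following.*

- *(i) $B$ has a derived action on $F$, and $\operatorname{ord}A\ge d(s-1)+2$.*
- *(ii) Each $H_i(F)$ has a $B$-module structure extending its $A$-module structure, and $\operatorname{ord}A\ge d\big(s\binom{d+2}{2}-1\big)+2$.*

*Then $H_0(F)$ is free over $B$, and $d=\delta$.*

Part (i) contains both the regular case ($\operatorname{ord}A=\infty$) and the complete intersection case ($s=1$, where the order condition is empty). Part (ii) needs no derived action.

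The rings in the Calegari–Geraghty method are group rings $A=\mathcal O[(\mathbb Z/p^a)^q]$ over a $p$-adic discrete valuation ring, and $e$ is bounded independently of the level $a$. Since $(1+X)^{p^a}-1\in(p,X)^{a+1}$, these rings have $\operatorname{ord}A\ge a+1$. Thus the freeness step can be carried out at one explicit level: $a\ge s$ for balanced modules, and $a\ge d(s-1)+1$ for complexes with derived actions. We do not settle Khare's question for rings of smaller order.

Section 6 also shows that, for $\delta\ge2$, Brochard's weaker inequality $\beta_1\le\delta\beta_0$ does not imply freeness without his hypothesis on the fibre, even for regular rings. Finally, it answers a question from [B2, §3.8] in the negative.

## 2. Proof of Theorem A

The first step is an exterior algebra splitting of a familiar kind; compare [I1] and [BIK2].

**Lemma 2.1.** *Let $H$ be a graded $A$-module with linear operators $\lambda_1,\dots,\lambda_n$ of degree $1$ and $\theta_1,\dots,\theta_n$ of degree $-1$. Suppose that*
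$$\lambda_i^2=0,\qquad \lambda_i\lambda_j=-\lambda_j\lambda_i,\qquad \theta_i\lambda_j+\lambda_j\theta_i=\begin{cases}1&i=j,\\0&i\ne j.\end{cases}\tag{2}$$
*Then the $\lambda_i$ induce an isomorphism $\bigwedge A^n\otimes T\cong H$ for some graded submodule $T$.*

*Proof.* Use induction on $n$, the case $n=0$ being trivial. Put $\pi=\theta_n\lambda_n$. The relations give
$$\lambda_n\pi=\lambda_n,\qquad \pi^2=\pi,\qquad \pi\lambda_n=0,\qquad 1-\pi=\lambda_n\theta_n.$$
Hence $H=\pi H\oplus\lambda_nH$, and $\lambda_n:\pi H\to\lambda_nH$ is bijective. For $j<n$, the operator $\lambda_j$ commutes with $\pi$. So the operators $\lambda_j$ and $\pi\theta_i$ with $i,j<n$ satisfy (2) on $\pi H$, and induction applies. ∎

Let $(K,\partial)$ be the Koszul algebra of $u$, so that $\partial z_i=x_i$. Write $K(M)=K\otimes M$. Independence gives an exact sequence
$$0\to(M/IM)^n\xrightarrow{(x_1,\dots,x_n)}M/I^2M\to M/IM\to0.$$
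Let $\theta_i:H_p\to H_{p-1}$ be the components of its connecting map. Explicitly, if $c\in K(M)$ and $\partial c=\sum x_ic_i$, then $\theta_i[c]=[c_i]$. Let $\lambda_j$ be multiplication by $z_j$. The identity
$$\partial(z_jc)=x_jc-\sum_ix_i\,z_jc_i$$
shows that (2) holds.

**Part 1.** Apply Lemma 2.1. Clearly $T_0=H_0=M/UM$. The map $\lambda_1\cdots\lambda_n$ embeds $T_p$ in $H_{p+n}$, which vanishes for $p+n>m$.

**Part 2.** The coefficients of $z_1\cdots z_n$ are the $n\times n$ minors of $(w_{ij})$, and $\lambda_1\cdots\lambda_n$ is injective on $T_0$.

**Part 3.** A class $h\in H_p$ in the image is killed by all the $\theta_i$. By (2),
$$h=\theta_n\cdots\theta_1\lambda_1\cdots\lambda_nh,$$
and this is zero if $p+n>m$.

**Part 4.** Choose all $w_{ij}$ in $U^{r-1}$. We first show that
$$\ker\big(\partial:K_1(M)\to M\big)\subseteq\partial K_2(M)+U^{2r-1}K_1(M).\tag{3}$$
By part 3, a cycle $c\in K_1(M)$ has the form $\partial b+\sum x_ic_i$. Then $\sum x_i\partial c_i=0$, so each $c_i$ is a cycle modulo $I$. Since $T_1=0$, part 1 gives
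$$c_i\in\partial K_2(M)+\sum_jz_jM+IK_1(M)\subseteq\partial K_2(M)+U^{r-1}K_1(M).$$
This proves (3).

Put $P=(M/UM)[X]$ and $G=\operatorname{gr}_UM$. Suppose that $1\le j<2r$ and that the surjection $P\to G$ is bijective in degrees $<j$. By the long exact sequence of Koszul homology, its kernel in degree $j$ is a quotient of $H_1(X;G)_j$. We show that this module vanishes.

A class in it is represented by some $c\in U^{j-1}K_1(M)$ with $\partial c\in U^{j+1}M$. We may change $c$ by elements of $U^jK_1(M)$. Doing so, we first arrange $\partial c=0$, and then, by (3), $c=\partial b$. If $j=1$, the class is now zero.

Let $j\ge2$, and suppose $b\in U^iK_2(M)$ with $i<j-2$. Its image in $K_2\otimes G_i$ is a cycle of internal degree $i+2<j$. In that degree $K(X;G)$ agrees with $K(X;P)$ and is exact. So, after subtracting a boundary, $b\in U^{i+1}K_2(M)$. Repeating this gives $b\in U^{j-2}K_2(M)$, and the class of $c$ is zero.

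For optimality, take $x_i=u_i^r$ in $A=M=k[u_1,\dots,u_n]/(u_1^r,\dots,u_n^r)^2$. Then $x$ is independent and $u_1^{2r}=0$. ∎

## 3. Three tools

### A freeness criterion

The first paragraph of the next proof recovers a step of [B2, Theorem 3.7].

**Proposition 3.1.** *Let $A\to B$ be a finite local homomorphism and $M\ne0$ a finite $B$-module. Let $y_1,\dots,y_c\in\mathfrak m_A$ be $M$-independent, with $c\ge e$, and put $J=(y)$. Suppose there is an exact sequence $0\to\Omega\to G\to M\to0$, with $G$ finite free over $A$, such that*
$$\Omega\cap JG\subseteq\mathfrak m_A\Omega.\tag{4}$$
*Then $c=e$ and $M$ is free over $B$.*

*Proof.* Let $u_1,\dots,u_e$ generate $\mathfrak m_B$, and apply Theorem A over $B$ to $y$ and $u$. Part 2 and Nakayama's lemma give $c=e$. Let $\rho:B^\ell\to M$ be a minimal surjection and $\bar\rho$ its reduction modulo $J$. The map $H_0(u;\bar\rho)$ is bijective. By part 1, $H_1(u;M/JM)$ is generated by the classes $z_iv$ with $v\in M$, so $H_1(u;\bar\rho)$ is surjective. Hence $H_0(u;\ker\bar\rho)=0$, and $\bar\rho$ is an isomorphism.

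Lift $G\to M$ to an $A$-linear map $G\to B^\ell$. It is surjective modulo $J$, hence surjective. Let $\Omega'\subseteq\Omega$ be its kernel. Since $\ker\rho\subseteq JB^\ell$, we have
$$\Omega=\Omega'+(\Omega\cap JG)\subseteq\Omega'+\mathfrak m_A\Omega.$$
Thus $\Omega=\Omega'$, and $\rho$ is an isomorphism. ∎

### Reduction to finite maps

In all our statements, $B$ acts through a quotient $B/\mathfrak b$ that is finite over $A$, with $\mathfrak b\subseteq\mathfrak m_B$. Indeed, the endomorphism rings involved are finite $A$-modules.

The ring $B_1=B/\mathfrak m_B\mathfrak b$ is then finite over $A$ too. It has the same embedding dimension as $B$, and its invariant $s$ is no larger. If a nonzero module killed by $\mathfrak b$ is free over $B_1$, then $\mathfrak b=\mathfrak m_B\mathfrak b$, so $\mathfrak b=0$ and $B=B_1$. **We therefore assume from now on that $\varphi$ is finite.**

### Generic elements

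For a finite set $Z$ of indeterminates, put $A(Z)=A[Z]_{\mathfrak m_AA[Z]}$. This ring is faithfully flat over $A$, with maximal ideal $\mathfrak m_AA(Z)$. Base change to it preserves embedding dimension, $\operatorname{ord}$, and the dimension and depth of finite modules.

We have $B\otimes_AA(Z)=B(Z)$. Indeed, the left side is a localization of $B[Z]$ that is finite over $A(Z)$, and it is local because $k_B\otimes_{k_A}k_A(Z)=k_B(Z)$ is a field. So freeness over $B$ can be tested after this base change.

We use the Briançon–Skoda theorem in the form due to Lipman and Sathaye [LS]; see also [HS, Chapter 13]. *In a regular local ring of dimension $e\ge1$, if $\mathfrak j$ is a reduction of an ideal $\mathfrak i$, then $\mathfrak i^e\subseteq\mathfrak j$.*

**Lemma 3.2.** *Let $e\le c\le n=\operatorname{edim}A$. Let $x_1,\dots,x_c,t_1,\dots,t_{n-c}$ generate $\mathfrak m_A$, and put*
$$y_i=x_i-\sum_jZ_{ij}t_j\in A(Z),\qquad J=(y_1,\dots,y_c).$$
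*Then $\mathfrak m_A^sB(Z)\subseteq JB(Z)$.*

*Proof.* Let $P$ be a graded quotient of $k_B[X,T]$ of dimension at most $e$. The forms $X_i-\sum Z_{ij}T_j$ cut out the generic linear subspace of codimension $c\ge e$ in $\mathbb P^{n-1}$, and this subspace misses $\operatorname{Proj}P$. So the forms generate an ideal of finite colength in $P\otimes k_B(Z)$.

If $\mathfrak m_AB$ has at most $e$ generators, take $P=\operatorname{Sym}V$ with $V=\mathfrak m_AB/\mathfrak m_B\mathfrak m_AB$. Then the $y_i$ span $V\otimes k_B(Z)$, and Nakayama's lemma gives the claim with $s=1$.

Otherwise, write $\widehat B$ as a quotient of a regular local ring $S$ of dimension $e$. Lift the images of the $x_i$ and $t_j$ to $S$, and let $\mathfrak i$ be the ideal they generate. Take $P=\bigoplus_a\mathfrak i^a/\mathfrak m_S\mathfrak i^a$, whose dimension is the analytic spread of $\mathfrak i$, hence at most $e$. The corresponding lifts of the $y_i$ then generate a reduction $\mathfrak j$ of $\mathfrak iS(Z)$. Thus $\mathfrak i^eS(Z)\subseteq\mathfrak j$. Map this inclusion to $\widehat B(Z)$ and descend to $B(Z)$ by faithful flatness. ∎

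## 4. Modules

Theorem B follows from a finite-level form of the Auslander–Buchsbaum argument.

**Theorem 4.1.** *Let $\varphi:R\to B$ be any local homomorphism, with $e=\operatorname{edim}B$ and $s=s(\varphi)$. Let $\mathfrak a\subseteq\mathfrak m_R^{s+1}$ be an ideal with $\varphi(\mathfrak a)=0$. Let $L\ne0$ be a finite $R$-module such that the $R$-module structure of $M=L/\mathfrak aL$ extends to $B$. Then $\dim L\le e$. If $\operatorname{depth}L\ge e$, then $M$ is free over $B$.*

*Proof.* We may assume that $\varphi$ is finite. If $\operatorname{edim}R<e$, then $\dim L<e$ and there is nothing more to prove. Otherwise apply Lemma 3.2 to $R\to B$ with $c=e$. Primes will denote base change to $R'=R(Z)$, and $\mathfrak m$ is the maximal ideal of $R'$.

*Step 1: dimension.* The lemma gives $\mathfrak m^sL'\subseteq JL'+\mathfrak m^{s+1}L'$. By Nakayama's lemma,
$$\mathfrak m^sL'\subseteq JL'.\tag{5}$$
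Hence $\dim L\le e$. Now assume $\operatorname{depth}L\ge e$. Then $L'$ is Cohen–Macaulay of dimension $e$, and $y$ is $L'$-regular.

*Step 2: independence.* We claim that
$$\mathfrak m^{s+1}L'\subseteq J^2L'.\tag{6}$$
Take $g\in\mathfrak m_R^s$ and $v\in L$. By (5), we can write $gv=\sum_ly_lv_l$ with $v_l\in L'$. Apply the operator $D_{ij}=1\otimes\partial/\partial Z_{ij}$ on $L'=L\otimes_RR(Z)$. It kills $gv$, so
$$0=-t_jv_i+\sum_ly_lD_{ij}v_l.$$
Thus $t_jv_i\in JL'$ for all $i,j$. Since $\mathfrak m=J+(t)$, we get $\mathfrak mv_i\subseteq JL'$, and so $\mathfrak m\,gv\subseteq J^2L'$. This proves (6).

By (6), $M'/J^2M'=L'/J^2L'$. Independence of $y$ on a module depends only on that module modulo $J^2$, and regular sequences are independent. So $y$ is $M'$-independent.

*Step 3: relations.* Choose an exact sequence $0\to\Omega\to G\to L'\to0$ with $G$ finite free over $R'$. Since $H_1(y;L')=0$, we have $\Omega\cap JG=J\Omega$. By (5), $\mathfrak aG\subseteq JG+\mathfrak m\Omega$. Therefore
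$$\Omega\cap(JG+\mathfrak aG)\subseteq(\Omega\cap JG)+\mathfrak m\Omega=\mathfrak m\Omega.$$
The kernel of $G/\mathfrak aG\to M'$ is the image of $\Omega$, so it satisfies (4). Proposition 3.1, applied to $R'/\mathfrak aR'\to B(Z)$, shows that $M'$ is free over $B(Z)$. ∎

**Proof of Theorem B.** As $\varphi$ is finite, we may complete. So $A=R/\mathfrak a$, with $R$ regular of dimension $e+\delta$ and $\mathfrak a\subseteq\mathfrak m_R^{s+1}$. Lift a minimal presentation matrix of $M$ to $D:R^{\beta_1}\to R^{\beta_0}$, and put $L=\operatorname{coker}D$. Then $L/\mathfrak aL=M$.

By Theorem 4.1, $\dim L\le e$. So the $\beta_0\times\beta_0$ minors of $D$ generate a proper ideal of height at least $\delta\ge1$. In particular $\beta_1\ge\beta_0$, and the Macaulay–Eagon–Northcott bound says that this height is at most $\beta_1-\beta_0+1$. This proves the inequality.

If equality holds, the ideal of minors has grade $\beta_1-\beta_0+1=\delta$. The Buchsbaum–Rim complex is then a free resolution of $L$ of length $\delta$ [E, §A2.6]. Hence $\operatorname{depth}L\ge e$, and Theorem 4.1 shows that $M$ is free. ∎

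## 5. Complexes

For $d\ge2$, a complex over $A$ need not lift to a regular ring. The following approximate acyclicity lemma replaces such a lift. Its descending induction is a quantitative version of the one in [B2, Corollary 3.3]. It requires no compatibility among the homotopies.

**Lemma 5.1.** *Let $(Q,\mathfrak n)$ be a regular local ring of dimension $d\ge2$. Let $\sigma\ge1$ and $N=d(\sigma-1)+2$. Let $E$ be a complex of finite free $Q/\mathfrak n^N$-modules in degrees $0,\dots,d$, with $\partial E\subseteq\mathfrak nE$. Suppose that every element of $\mathfrak n^\sigma$ acts null-homotopically on $E$. Then*
$$\ker(E_1\to E_0)\subseteq\partial E_2+\mathfrak n^\sigma E_1.$$

*Proof.* Let $t_1,\dots,t_d$ generate $\mathfrak n$, and put $g_a=t_a^\sigma$. Lift the $E_i$ to free $Q$-modules $G_i$. Lift the differential, and a homotopy for each $g_a$, to maps $\partial$ and $h_a$ on $G$. Then
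$$\partial G\subseteq\mathfrak nG,\qquad \partial^2\equiv0,\qquad \partial h_a+h_a\partial\equiv g_a\pmod{\mathfrak n^N}.$$
Let $(K,\kappa)$ be the Koszul complex of $g_1,\dots,g_d$ over $Q$. We will use the following fact.

> $(*)$ If $p<d$ and $\psi:K_p\to G_i$ satisfies $\psi\kappa\equiv0 \pmod{\mathfrak n^{b+\sigma}}$, then $\psi\equiv\tau\kappa\pmod{\mathfrak n^b}$ for some $\tau:K_{p-1}\to G_i$.

To see this, suppose $\psi$ has $\mathfrak n$-adic order less than $b$. Its initial form is a Koszul $p$-cocycle for the regular sequence $T_1^\sigma,\dots,T_d^\sigma$ in the polynomial ring $\operatorname{gr}_{\mathfrak n}Q$. Since $p<d$, it is a coboundary. Subtracting a lift of this coboundary raises the order of $\psi$ without changing $\psi\kappa$. Repetition proves $(*)$.

Put $W=\{w\in G_1:\partial w\in\mathfrak n^NG_0\}$, and note that $W\supseteq\partial G_2$. It suffices to prove
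$$W\cap\mathfrak n^jG_1\subseteq\partial G_2+\mathfrak n^{j+1}G_1\qquad(0\le j<\sigma).\tag{7}$$

Let $w\in W\cap\mathfrak n^jG_1$. Since $d\ge2$, we have $N\ge2\sigma$. The ideal $\mathfrak n^\sigma$ kills $H_0(E)$, so Nakayama's lemma gives $\mathfrak n^\sigma G_0\subseteq\partial G_1$. Hence $\partial w\in\partial(\mathfrak n^\sigma G_1)$. After changing $w$ by an element of $\mathfrak n^\sigma G_1\subseteq\mathfrak n^{j+1}G_1$, we may assume $\partial w=0$.

Define $f_p:K_p\to G_{p+1}$ by
$$f_p(e_{a_1}\wedge\dots\wedge e_{a_p})=h_{a_1}\cdots h_{a_p}w\qquad(a_1<\dots<a_p).$$
Moving $\partial$ past each $h_a$ in turn gives
$$\partial f_{p+1}\equiv f_p\kappa\pmod{\mathfrak n^{N+j}}.\tag{8}$$

Put $b_p=j+1+p(\sigma-1)$. By descending induction we construct maps $\tau_p:K_p\to G_{p+2}$ such that
$$\psi_p:=f_p-\partial\tau_p-\tau_{p-1}\kappa\equiv0\pmod{\mathfrak n^{b_p}}\qquad(0\le p\le d).$$
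Since $G_{d+1}=0$, we have $f_d=0$, and we start with $\tau_d=\tau_{d-1}=0$.

Let $p<d$, and suppose the congruence holds for $\psi_{p+1}$. By (8),
$$(f_p-\partial\tau_p)\kappa\equiv\partial\psi_{p+1}+\partial^2\tau_{p+1}\pmod{\mathfrak n^{N+j}}.$$
The left side vanishes modulo $\mathfrak n^{b_p+\sigma}$, by the following three observations.

- We have $N+j=b_{d-1}+\sigma\ge b_p+\sigma$.
- The map $\partial\psi_{p+1}$ has order at least $b_{p+1}+1=b_p+\sigma$.
- If $p=d-1$, then $\tau_{p+1}=0$. If $p\le d-2$, then $\partial^2\tau_{p+1}$ has order at least $N$, and $b_p+\sigma\le N+j-(\sigma-1)\le N$.

Now $(*)$ supplies $\tau_{p-1}$, completing the induction.

For $p=0$ we have $K_{-1}=0$, so $w-\partial\tau_0(1)=\psi_0(1)\in\mathfrak n^{j+1}G_1$. This proves (7). ∎

**Proof of Theorem C.** Replacing $F$ by a homotopy equivalent complex, we may assume $\partial F\subseteq\mathfrak m_AF$. Apply Lemma 3.2 with $c=\operatorname{edim}A-d\ge e$, and base change to $A(Z)$. Keep the names $A,B,F$, and put $\mathfrak m=\mathfrak m_A$ and $M=H_0(F)$. Then $J=(y_1,\dots,y_c)$ is generated by part of a minimal generating set of $\mathfrak m$, and
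$$\mathfrak m^sB\subseteq JB.\tag{9}$$
Put $\sigma=s$ in case (i) and $\sigma=s\binom{d+2}2$ in case (ii). Put $N=d(\sigma-1)+2$. Since $\operatorname{ord}A\ge N$, we have
$$A/(J+\mathfrak m^N)\cong Q/\mathfrak n^N$$
for a regular local ring $(Q,\mathfrak n)$ of dimension $d$. Let $E=F/(J+\mathfrak m^N)F$.

*Step 1: every $g\in\mathfrak m^\sigma$ acts null-homotopically on $F/JF$, hence on $E$.*

In case (i), use (9) to write $g=\sum y_ib_i$ in $B$, and represent each $b_i$ by a chain map. Then $g$ is homotopic on $F$ to $\sum y_ib_i$, which vanishes modulo $J$.

In case (ii), put $X=K(y;A)\otimes_AF$. There is a spectral sequence
$$H_p(y;H_q(F))\Rightarrow H_{p+q}(X).$$
The terms on the left are $B$-modules killed by $JB$, hence by $\mathfrak m^s$. So $\mathfrak m^{s(i+1)}$ kills $H_i(X)$. Filtering $F$ by degree shows that the module of homotopy classes of maps $F\to X$ has a filtration with one factor for each $0\le i\le d$, that factor being a subquotient of $\operatorname{Hom}(F_i,H_i(X))$. Since $\sum_{i=0}^ds(i+1)=\sigma$, this module is killed by $\mathfrak m^\sigma$.

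The projection $F\to F/JF$ factors through $X$, so $g$ times this projection is null-homotopic. The homotopy factors through $F/JF$, as required.

*Step 2: $d=0$.* Here $M$ is $A$-free and $y$ minimally generates $\mathfrak m$, so $y$ is $M$-independent. Proposition 3.1, with $\Omega=0$, gives both conclusions.

*Step 3: $d=1$.* Here $Q$ is a discrete valuation ring with uniformizer $t$, and $N=\sigma+1$. On $E_1$ we have $t^\sigma=h\partial$ for some $h$. If $\operatorname{rank}E_1>\operatorname{rank}E_0$, the Smith normal form shows that $\partial$ kills a basis vector of $E_1$. This is impossible, since $t^\sigma\ne0$ in $Q/\mathfrak n^N$. So $M$ is balanced. As $\operatorname{ord}A\ge s+1$, Theorem B shows that $M$ is free and $\delta=1$.

*Step 4: $d\ge2$.* By Lemma 5.1, any $w\in F_1$ with $\partial w\in JF_0$ lies in $\partial F_2+(J+\mathfrak m^\sigma)F_1$. With $\Omega=\partial F_1$, this gives
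$$\Omega\cap JF_0\subseteq(J+\mathfrak m^\sigma)\Omega.\tag{10}$$
In particular (4) holds.

It remains to prove that $y$ is $M$-independent. Let $v_i\in F_0$ satisfy $\sum y_iv_i\in\Omega$. By (10) and $\Omega\subseteq\mathfrak mF_0$, there are $\omega_i\in\Omega$ with
$$\sum y_i(v_i-\omega_i)\in\mathfrak m^{\sigma+1}F_0.$$
Since $\operatorname{ord}A\ge\sigma+1$, we have $A/\mathfrak m^{\sigma+1}\cong R/\mathfrak m_R^{\sigma+1}$ with $R$ regular, and $y$ lifts to part of a regular system of parameters of $R$. In $R$ this lift is a regular sequence, and $(y)\cap\mathfrak m_R^{\sigma+1}=(y)\mathfrak m_R^\sigma$. It follows that
$$v_i-\omega_i\in(J+\mathfrak m^\sigma)F_0.$$
By (9), the image of $v_i$ in $M$ lies in $JM$. So $y$ is $M$-independent.

Proposition 3.1 now shows that $M$ is free over $B$ and that $c=e$, that is, $d=\delta$. ∎

## 6. Examples

Throughout, $k$ is any field.

**Example 6.1 (the threshold $e+1$ is sharp).** Let $e\ge2$, and consider
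$$R=k[[x_1,\dots,x_e,t]]\to S=k[[u_1,\dots,u_e]],\qquad x_i\mapsto u_i^e,\quad t\mapsto u_1\cdots u_e.$$
Put $A=R/\mathfrak m_R^e$ and $B=S/\mathfrak m_R^eS$. Then $\operatorname{ord}A=e=\operatorname{edim}B$ and $\delta=1$. For $e=2$, these are the rings of [B2, Example 4.10].

The $R$-module $S$ is finite and torsion, of depth $e$. So it has a square minimal presentation, say of size $r$. The monomials whose exponents are all congruent to one another modulo $e$ topologically span an $R$-direct summand of $S$. This summand is $R/(t^e-x_1\cdots x_e)$, and its relation vanishes in $A$. Hence $B$ has an $A$-presentation with $r$ generators and $r-1$ relations.

Let $b\ne0$ lie in the socle of $B$, and put $M=B/(b)$. Since $Bb=Ab$, the module $M$ has a square presentation over $A$, so it is balanced. It is nonzero and not faithful, so it is not $B$-free.

The exponent in Theorem 4.1 is sharp as well. Lift the square presentation to $R$, and add $t^j\cdot\mathrm{Id}$ for a suitable $j\ge e$ to make its determinant nonzero. The cokernel $L$ has depth $e$, and $L/\mathfrak m_R^eL=M$.

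**Example 6.2 (for $\delta\ge2$, the condition $\beta_1\le\delta\beta_0$ is not enough).** Map $A=k[[X_1,\dots,X_6]]$ to $B=k[[u,v,u',v']]$ by
$$f=(u^2,\ uv,\ v^2,\ u'^2,\ u'v',\ v'^2).$$
Both rings are regular, the map is finite, and $\delta=2$. On $B$-modules, $\operatorname{Tor}^A_i(-,k)=H_i(f;-)$.

The Koszul homology of $(u^2,uv,v^2)$ on $k[[u,v]]$ is $k[u,v]/(u,v)^2$ in degree $0$ and $(u,v)/(u^2,v^2)$ in degree $1$. Both modules have length $3$, and their socles have dimensions $2$ and $1$. By the Künneth formula, $H_0(f;B)$ and $H_1(f;B)$ have lengths $9$ and $18$, and each has a $4$-dimensional socle.

Let $M$ be the cokernel of $(u,v,u',v'):B\to B^4$. It is not free. The kernel of $H_i(f;B)\to H_i(f;B)^4$ is the socle, so the long exact sequence gives
$$\beta_0(M)=3\cdot9+4=31,\qquad \beta_1(M)=3\cdot18+4+4=62=\delta\beta_0(M).$$
Adjoining to $A$ a variable that maps to zero adds $1$ to $\delta$ and $\beta_0$ to $\beta_1$. This gives a nonfree module with $\beta_1=\delta\beta_0$ for every $\delta\ge2$.

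**Example 6.3 (a question of Brochard).** In [B2, §3.8] it is asked whether a module $M$ of finite projective dimension always has an independent sequence in $\mathfrak m_A$ of length at least $\operatorname{edim}A-\operatorname{pd}M$. In fact there may be no nonempty one.

Let $n\ge4$, and put
$$A=k+t^nk[[t]],\qquad x=t^n,\qquad M=A\oplus A/(x).$$
Then $\operatorname{edim}A=n$ and $\operatorname{pd}M=1$. Suppose that $y_1,\dots,y_c\in\mathfrak m$ is $M$-independent, with $c\ge1$, and put $J=(y)$.

The maximal ideal of $A/(x)$ has square zero, so independence on $A/(x)$ forces $y$ to generate it minimally. Thus $c=n-1$, and $J$ spans a hyperplane in $\mathfrak m/\mathfrak m^2$. Independence on $A$ makes $J/J^2$ free of rank $n-1$ over $A/J$, a ring of embedding dimension $1$. Hence
$$\dim_k\mathfrak mJ/(J^2+\mathfrak m^2J)=n-1.$$

Because it spans a hyperplane, $J$ contains elements $f,g$ of $t$-adic orders $a<b\le n+2$. The elements $f^2,fg\in J^2$ have distinct orders, both at most $2n+3<3n$. So they are linearly independent modulo $\mathfrak m^3\supseteq\mathfrak m^2J$. Therefore $\mathfrak mJ$ needs at least $n+1$ generators. This is impossible: $A$ is free of rank $n$ over $k[[x]]$, so every ideal of $A$ is generated by $n$ elements.
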